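\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\title[Multiplicity and Codimension]{Multiplicity and Codimension of Generic Maps: the Bound $n+1$ Holds Exactly up to Dimension 24}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14C17, 58K20, 14C05, 37P45}
\keywords{local multiplicity, generic map, Morin singularity, complete intersection, resultant, self map of projective space}

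\begin{document}

\begin{abstract}
We determine the range in which each additional unit of intersection multiplicity costs one condition. The largest multiplicity of a square system of equations that occurs in codimension $a$ is $a+1$ if $a\le 24$, and is larger for every $a\ge 25$ (Theorem \ref{threshold}). Consequently a general self map of $\PP^n$ of degree $d\ge n+2$ has maximal local multiplicity $n+1$ if and only if $n\le 24$ (Theorem \ref{selfmaps}). This settles the Gabrielov--Khovanskii problem in small codimension and, for these degrees, confirms and makes exact an expectation of Yang and Zheng. The same estimate shows that every local complete intersection algebra of length at most $23$ is a limit of curvilinear algebras, and that $23$ is optimal (Theorem \ref{alignable}).
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Local multiplicity and codimension}
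For a finite morphism $\varphi$ between smooth complex varieties of the same dimension, let $e_\varphi(x)$ be the number of sheets that come together at $x$. In 1980 Gaffney and Lazarsfeld \cite{GL} showed that a covering of projective space cannot avoid points of high multiplicity.

\begin{thm}\label{GLtheorem}
Let $X$ be a smooth irreducible projective variety of dimension $n$, and let $\varphi:X\to\PP^n$ be a finite morphism of degree at least $n+1$. Then $e_\varphi(x)\ge n+1$ for some $x\in X$.
\end{thm}

The number $n+1$ is what one expects if bringing in one more sheet always costs one condition. It is natural to ask whether a general map does no worse. The question is local. Let $\mu(a)$ be the largest multiplicity of a solution of $n$ equations in $n$ unknowns that occurs in codimension $a$, with $n$ unrestricted (Definition \ref{mudef}). The Morin singularities, whose local algebras are $\C[x]/(x^m)$, give $\mu(a)\ge a+1$.

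The problem of finding $\mu(a)$ goes back to the work of Gabrielov and Khovanskii on Noetherian intersections \cite{GK}. Pukhlikov \cite{P1,P2} studied it and proved upper bounds that are exponential in $\sqrt a$. Such growth is unavoidable: as is well known, corank $b$ occurs in codimension $b^2$ and forces multiplicity at least $2^b$. Yang and Zheng \cite{YZ} met the question for self maps of $\PP^n$ in their work on the dynamical Mordell--Lang conjecture. They suggested that the optimal bound for a general map is $n+1$ when $n$ is small. Normal forms are of limited use here, since moduli appear in generic maps from dimension $9$ on \cite{Mather}. We know of no earlier determination of the range in which the bound $n+1$ holds.

In this paper we find that range. The main results are Theorem \ref{threshold}, which states that
$$\mu(a)=a+1\quad\text{if and only if}\quad a\le 24,$$
and Theorem \ref{selfmaps}, which states that a general self map of $\PP^n$ of degree $d\ge n+2$ attains the bound of Theorem \ref{GLtheorem} if and only if $n\le 24$. The substance is the upper bound, Theorem \ref{estimate}. We do not determine $\mu(a)$ for $a\ge25$, and we do not treat self maps of lower degree.

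The same argument has two further consequences.
\begin{itemize}
\item A generic $C^\infty$ map between manifolds of dimension $n\le24$ has multiplicity at most $n+1$ at every point. In dimension $25$, multiplicity at least $32$ occurs stably (Corollary \ref{smooth}).
\item Every local complete intersection algebra of length $m\le 23$ is a flat limit of $\C[x]/(x^m)$, and this fails for $m=24$ (Theorem \ref{alignable}). In two variables there is no restriction on $m$, by Brian\c con \cite{Br}. Iarrobino \cite{Ia} showed by counting dimensions that the statement fails in general. Our example of length $24$ is a count of his kind, and the new point is that there is no shorter one.
\end{itemize}

The proof is an induction on the multiplicity. After one blow-up, the Cayley--Bacharach theorem usually shows that the new equations can be deformed freely, in the sense of Mather's transversality to contact orbits, and then the induction applies. One configuration in three variables escapes this argument. For it we use an explicit family whose resultant has a square-free initial monomial.

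\subsection{Setup and Notation}
Varieties are defined over $\C$. We write $\OO_n=\C[[x_1,\dots,x_n]]$ and $\m$ for its maximal ideal. A \textbf{germ} is a tuple $f=(f_1,\dots,f_n)$ with entries in $\m$. Its \textbf{multiplicity} is
$$e(f)=\dim_\C\OO_n/(f_1,\dots,f_n),$$
which may be infinite, and its \textbf{corank} is the corank of its linear part. We use two standard properties of $e$ \cite{Fu}. It is additive when one entry is written as a product, and $e(f)\ge d_1\cdots d_n$ if $f_i\in\m^{d_i}$ for all $i$.

\section{Background}

\subsection{Parameterizing Germs}
By Nakayama's lemma, the dimension of $\OO_n/((f)+\m^j)$ increases strictly with $j$ until it reaches $e(f)$. Hence $e(f)\ge m$ if and only if $\dim\OO_n/((f)+\m^m)\ge m$. This is a closed condition on $f$ modulo $\m^m$.

\begin{notation}
Given $m$, fix $\nu\ge m+3$. Let $M_n$ be the vector space of germs whose entries are polynomials of degree less than $\nu$. We identify it with the space of germs modulo $\m^\nu$, and we regard products of ideals such as $(\m^2)^{\oplus n}$ as subspaces of it. Set
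$$Z_n(m)=\{f\in M_n: e(f)\ge m\},\qquad c_n(m)=\codim Z_n(m).$$
A codimension without a subscript is taken in $M_n$. The number $c_n(m)$ does not depend on $\nu$.
\end{notation}

\begin{definition}\label{mudef}
For $a\ge0$, let $\mu(a)$ be the supremum of the integers $m$ such that $c_n(m)\le a$ for some $n$.
\end{definition}

The group $\GL_n\times\GL_n$ acts on $M_n$ by linear changes of the variables and of the equations, and $(\m^m)^{\oplus n}$ acts by translation. Both groups are connected and preserve $Z_n(m)$, so they preserve each of its irreducible components. In particular each component contains $(\m^m)^{\oplus n}$. Adding a general multiple of $(x_1^m,\dots,x_n^m)$ shows that the general member of each component has finite multiplicity.

We will use the following standard fact about dimension.

\begin{lemma}\label{pullback}
Let $\phi:T\to W$ be a morphism of smooth irreducible varieties and let $B\subset W$ be closed and irreducible. Then every irreducible component of $\phi^{-1}(B)$ has codimension at most $\codim_W B$.
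\end{lemma}

\subsection{Corank and the Morin Component}

\begin{lemma}\label{eliminate}
For $n\ge2$, the components of $Z_n(m)$ not contained in $(\m^2)^{\oplus n}$ are in bijection with the components of $Z_{n-1}(m)$. The bijection preserves the codimension and the corank of the general member.
\end{lemma}

\begin{proof}
Let $U\subset M_n$ be the open set where $\partial f_n/\partial x_n(0)\ne0$. By invariance, a component meets $U$ exactly when it is not contained in $(\m^2)^{\oplus n}$. For $f\in U$, use $x_1,\dots,x_{n-1},f_n$ as coordinates and write
$$f_i=g_i(x_1,\dots,x_{n-1})+f_nh_i\qquad(i<n).$$
The map $f\mapsto(g,(f_n,h))$ identifies $U$ with the product of $M_{n-1}$ and an irreducible variety. It carries $U\cap Z_n(m)$ onto the product of $Z_{n-1}(m)$ and that variety, and $f$ and $g$ have the same corank.
\end{proof}

The set $Z_1(m)=\m^m$ is irreducible of codimension $m-1$. So $Z_n(m)$ has exactly one component that contains germs of corank at most one. We call it the \textbf{Morin component}. It has codimension $m-1$, and its general member has local algebra $\C[x]/(x^m)$. Every other component corresponds to a component of $Z_b(m)$, for some $b\ge2$, which has the same codimension and lies in $(\m^2)^{\oplus b}$. The lemma also gives $c_n(m)\le c_{n-1}(m)$.

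\subsection{Two Classical Results}
A finite subscheme $Y\subset\PP^r$ is \textbf{independent in degree $d$} if the forms of degree $d$ surject onto $H^0(Y,\OO_Y(d))$. This property passes to subschemes and to larger degrees. The next statement is a form of the Cayley--Bacharach theorem; see \cite[Theorem CB7]{EGH}.

\begin{thm}\label{CB}
Let $Z\subset\PP^r$ be a finite complete intersection of forms of degrees $d_1,\dots,d_r$, and put $s=\sum d_i-r-1\ge0$. Then $Z$ is independent in degree $s+1$, and every subscheme $Y\subsetneq Z$ is independent in degree $s$.
\end{thm}

The second result is needed only for Theorem \ref{alignable}.

\begin{prop}\label{purity}
Every component of $Z_n(m)$ has codimension at most $m-1$.
\end{prop}

\begin{proof}
Gaffney and Lazarsfeld \cite{GL} prove that, for a finite surjective morphism from a normal variety to a smooth variety, every component of the locus of local degree at least $m$ has codimension at most $m-1$. By Zariski's main theorem this applies to the quasi-finite locus of the self map $(f,x)\mapsto(f,f(x))$ of $M_n\times\C^n$. The automorphism $(f,x)\mapsto(f(x+\cdot)-f(x),x)$ identifies the points of multiplicity at least $m$ with $Z_n(m)\times\C^n$. Each component of this set meets the quasi-finite locus, because its general member has finite multiplicity.
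\end{proof}

\section{Counting Conditions}

\subsection{The Base Scheme}
Fix positive integers $d_1,\dots,d_n$ and put $L=\m^{d_1}\oplus\dots\oplus\m^{d_n}$. For $f\in L$, let $q_i$ be the homogeneous part of $f_i$ of degree $d_i$. It may be zero.

\begin{definition}
The \textbf{base scheme} of $f\in L$ is $Y=V(q_1,\dots,q_n)\subset\PP^{n-1}$.
\end{definition}

Let $\pi$ be the blow-up of $\C^n$ at the origin, with exceptional divisor $E=\PP^{n-1}$. The divisors $\pi^*\mathrm{div}(f_i)-d_iE$ are effective, and their intersection with $E$ is $Y$. Write $\tilde f$ for a tuple of local equations for them. If $Y$ is finite, then
\begin{equation}\label{noether}
e(f)=d_1\cdots d_n+\sum_{p\in Y}e_p(\tilde f).
\end{equation}
Indeed, when $e(f)$ is finite, expand the product of the $n$ divisors as a class supported on $E$. The mixed terms vanish because $\pi^*\mathrm{div}(f_i)$ is principal, and $(-E)^n=-1$; compare \cite[\S12.4]{Fu}. When $e(f)$ is infinite, the strict transform of a curve of zeros makes the right side infinite too.

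The tuple $\tilde f$ is not arbitrary, since its restriction to $E$ has bounded degree. The next proposition says that this does not affect the count of conditions when $Y$ is independent.

\begin{prop}\label{blowup}
Suppose that $d_1\cdots d_n\ge2$ and that $c_n(k)\ge k-1$ for all $k<m$. Let $B'\subset L\cap Z_n(m)$ be an irreducible variety whose general member has a finite base scheme that is independent in degree $\min d_i$. Then
$$\codim_L B'\ge m-d_1\cdots d_n.$$
\end{prop}

\begin{proof}
Put $k=m-d_1\cdots d_n$. We may assume $k>0$. By \eqref{noether}, for general $f\in B'$ there are distinct points $p_1,\dots,p_r\in E$ and positive integers $m_1,\dots,m_r$ with
\begin{equation}\label{incidence}
e_{p_j}(\tilde f)\ge m_j\quad\text{for all } j,\qquad m_1+\dots+m_r=k.
\end{equation}
One choice of $(m_1,\dots,m_r)$ works on a dense subset of $B'$. Fix it, and let $I\subset L\times E^r$ be the set of pairs $(f,p)$ with the $p_j$ distinct that satisfy \eqref{incidence}. It suffices to show that $I$ has dimension at most $\dim L-k$ at every point $(f,p)$ for which $Y$ is finite and independent in degree $\min d_i$.

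Choose linear coordinates so that $t=x_n$ vanishes nowhere on $Y$. In the chart $x_i=tu_i$ ($i<n$) we have $\tilde f_i=t^{-d_i}f_i(tu,t)$. Put
$$J=(\OO_n/\m^k)^{\oplus n},\qquad \Gamma=\GL_n(\OO_n/\m^k)^r.$$
Taking the Taylor expansions of $\tilde f$ at the points $p_j$, and then acting by $\Gamma$, defines near $(1,f,p)$ a morphism
$$\Psi:\Gamma\times L\times E^r\longrightarrow J^r.$$

We claim that $\Psi$ is smooth at $(1,f,p)$. The directions along $\Gamma$ give all tuples with entries in the ideals $(\tilde f)$. So it is enough to show that each summand $\m^{d_i}$ of $L$ surjects onto
$$A=\bigoplus_j\OO_{p_j}/((\tilde f)+\m_{p_j}^k).$$
Since $d_i+k\le m<\nu$, the image of this summand contains $t^lh(u)$ for all $l<k$ and all polynomials $h$ of degree at most $d_i$. These polynomials $h$ span $A/tA$, because $A/tA$ is a quotient of $\OO_Y$. As $t^kA=0$, the claim follows.

In $J$, the condition $e\ge m_j$ consists of the $n$ conditions that the constant terms vanish, together with the conditions defining $Z_n(m_j)$. Since $m_j<m$, it has codimension at least $n+m_j-1$. It is invariant under $\GL_n(\OO_n/\m^k)$. Hence the preimage under $\Psi$ of the product of these $r$ loci is locally $\Gamma\times I$, and
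$$\dim_{(f,p)}I\le\dim L+r(n-1)-\sum_j(n-1+m_j)=\dim L-k.\qedhere$$
\end{proof}

\subsection{Relations Among the Quadratic Parts}
Let $B$ be a component of $Z_n(m)$ contained in $(\m^2)^{\oplus n}$. Let $\rho$ be the dimension of the span of the quadratic parts of its general member, and put
$$L_\rho=(\m^2)^{\oplus\rho}\oplus(\m^3)^{\oplus(n-\rho)}.$$

\begin{lemma}\label{relations}
There is an irreducible variety $B'\subset B\cap L_\rho$, whose members have linearly independent $q_1,\dots,q_\rho$, such that
$$\codim B=n^2+(n-\rho)\left(\tbinom{n+1}{2}-\rho\right)+\codim_{L_\rho}B'.$$
\end{lemma}

\begin{proof}
On the open subset of $B$ where the span has dimension $\rho$, send $f$ to the space of linear relations among its quadratic parts. This is an equivariant map to a Grassmannian of dimension $\rho(n-\rho)$, so all its fibers have dimension $\dim B-\rho(n-\rho)$. One fiber lies in $L_\rho$. Take for $B'$ a component of that fiber of maximal dimension, and use $\codim L_\rho=n^2+(n-\rho)\binom{n+1}2$.
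\end{proof}

For $n=3$ the first two terms add up to $9,13,19,27$ when $\rho=3,2,1,0$. For $n=4$ they add up to $16$ and $23$ when $\rho=4$ and $3$, and to at least $32$ when $\rho\le2$.

\subsection{A Family of Resultants}
When the quadratic parts of a germ in three variables have a common linear factor, the base scheme contains a line and Proposition \ref{blowup} does not apply. The next proposition replaces it. Passing to an initial monomial to bound orders of vanishing along arcs is familiar from the study of jet schemes \cite{Mu}. The monomial we use comes from a vertex of the Newton polytope of the classical resultant \cite{GKZ}.

\begin{prop}\label{testfamily}
Use coordinates $x,y,t$ on $\C^3$, and put $L=(x\m+\m^3)^{\oplus3}$. Let $B'\subset L\cap Z_3(m)$ be closed and irreducible, and suppose that it contains $g_0=(x^2+y^3,\,xy,\,0)$. Then $\codim_LB'\ge m-14$.
\end{prop}

\begin{proof}
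We may assume $m>14$. Consider the germs $g=(g_1,g_2,g_3)$ with
\begin{align*}
g_1&=x^2+\alpha x+y^3+u_2y^2+u_1y+u_0,\\
g_2&=xy,\\
g_3&=\beta x+v_3y^3+v_2y^2+v_1y+v_0.
\end{align*}
Each of the nine coefficients is $t^\kappa$ times an arbitrary polynomial in $t$ of degree less than $m$, with $\kappa$ as in the table below. The table also assigns a weight to each coefficient.
$$
\begin{array}{c|ccccccccc}
 &\alpha&\beta&u_2&u_1&u_0&v_3&v_2&v_1&v_0\\\hline
\kappa&1&1&1&2&3&0&1&2&3\\
\text{weight}&1&10&2&6&12&1&4&9&16
\end{array}
$$
These germs are parameterized by an affine space $T$. They lie in $L$, and the origin of $T$ gives $g_0$. By Lemma \ref{pullback}, it suffices to show that the locus $e(g)\ge m$ has codimension at least $m-14$ at the origin of $T$.

By additivity, $e(g)$ is the sum of the intersection multiplicities of $g_1$ and $g_3$ on the planes $y=0$ and $x=0$. On each plane $g_1$ is a Weierstrass polynomial over $\C[[t]]$. Hence $e(g)=\ord_t(R_1R_2)$, where
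$$R_1=v_0^2-\alpha\beta v_0+u_0\beta^2,\qquad R_2=\prod_{i=1}^3(v_3y_i^3+v_2y_i^2+v_1y_i+v_0),$$
and $y_1,y_2,y_3$ are the roots of $y^3+u_2y^2+u_1y+u_0$.

Regard $R_1$ and $R_2$ as polynomials in the nine coefficients. The terms of $R_1$ have weights $32,27,32$, so its part of lowest weight is $-\alpha\beta v_0$. For $R_2$, view the weights as a valuation. The Newton polygon shows that the roots have valuations $2,4,6$, with leading terms $-u_2$, $-u_1/u_2$ and $-u_0/u_1$. At these roots the four terms $v_3y^3,v_2y^2,v_1y,v_0$ have valuations
$$(7,8,11,16),\qquad(13,12,13,16),\qquad(19,16,15,16).$$
So the part of lowest weight of $R_2$ is the leading term of $v_3y_1^3\cdot v_2y_2^2\cdot v_1y_3$, which is $u_0u_1u_2v_1v_2v_3$. Therefore
$$R_1R_2=-P+(\text{terms of higher weight}),\qquad P=\alpha\beta\,u_0u_1u_2\,v_0v_1v_2v_3.$$

Give each coordinate of $T$ the weight of the coefficient to which it belongs. For $14\le j<m$, the coefficient of $t^j$ in $R_1R_2$ has as its part of lowest weight the coefficient of $t^j$ in $-P$. All weights are positive, so passing to the ideal of lowest-weight forms preserves the dimension at the origin. The codimension we want is therefore at least that of the locus $\ord_tP\ge m$. Each of the nine polynomials occurs exactly once in $P$, and the exponents $\kappa$ add up to $14$. So this locus is a union of coordinate subspaces of codimension $m-14$.
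\end{proof}

\section{Germs of Small Corank}

In the first three parts of this section we make the following assumptions.
\begin{quote}
$(*)$ $B$ is a component of $Z_n(m)$ contained in $(\m^2)^{\oplus n}$, its codimension $c$ is at most $24$, and $c_n(k)\ge k-1$ for all $k<m$.
\end{quote}
Since $c\ge n^2$, they force $n\le4$. The number $\rho$ is as in Lemma \ref{relations}.

\subsection{Corank Two}

\begin{prop}\label{two}
Assume $(*)$ with $n=2$. Then $c\ge m$.
\end{prop}

\begin{proof}
Let $d\ge2$ be the largest integer such that $B\subset L=(\m^d)^{\oplus2}$. We have $\codim L=d^2+d-2$. The base scheme of a general member lies in the zero scheme of a nonzero binary form of degree $d$, so it is independent in degree $d$. Proposition \ref{blowup} gives
$$c\ge(d^2+d-2)+(m-d^2)\ge m.\qedhere$$
\end{proof}

\subsection{Corank Three}

\begin{prop}\label{three}
Assume $(*)$ with $n=3$. Then $c\ge m+1$.
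\end{prop}

\begin{proof}
Lemma \ref{relations} gives $\rho\ge1$. There are three cases.

\medskip
\noindent\textbf{Case 1: $\rho\ge2$, and the quadratic parts of the general member have no common factor.}
Take $L=(\m^2)^{\oplus3}$. The base scheme lies in a complete intersection of two conics, which is independent in degree $2$ by Theorem \ref{CB}. Proposition \ref{blowup} gives $c\ge9+(m-8)$.

\medskip
\noindent\textbf{Case 2: $\rho=1$.}
By Lemma \ref{relations}, $c=19+\codim_LB'$ with $L=\m^2\oplus\m^3\oplus\m^3$. Thus $\codim_LB'\le5$. Here $q_1$ is a nonzero quadric and $q_2,q_3$ are cubics.

Fix $q_1$. The pairs $(q_2,q_3)$ that are both divisible by some irreducible factor of $q_1$ form a set of codimension at least $8$. The pairs that are linearly dependent in the $7$-dimensional space of cubics modulo $q_1$ form a set of codimension $6$. A general member of $B'$ lies in neither set. So a general combination $q$ of $q_2$ and $q_3$ has no factor in common with $q_1$, and the base scheme is a proper subscheme of the complete intersection $V(q_1,q)$. By Theorem \ref{CB} it is independent in degree $2$. Proposition \ref{blowup} gives $c\ge19+(m-18)$.

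\medskip
\noindent\textbf{Case 3: $\rho\ge2$, and the quadratic parts of the general member have a common factor.}
The factor is linear and is unique up to a scalar. It defines an equivariant map from a dense open subset of $B$ to the dual projective plane. Let $B'$ be the closure of a component of maximal dimension of the fiber over the linear form $x$. Then $B'\subset L=(x\m+\m^3)^{\oplus3}$. Since $\codim L=18$, we have
$$c=16+\codim_LB',\qquad\codim_LB'\le8.$$
The variety $B'$ is invariant under linear changes of the equations, and under linear changes of the variables that preserve $x$ up to a scalar, because these form a connected group. We will show that $g_0\in B'$. Proposition \ref{testfamily} then gives $c\ge16+(m-14)$.

Let $f\in B'$ be general. Write its quadratic parts as $x\ell_i$. Let $\ell$ and $h$ be the restrictions to the plane $x=0$ of the vector $(\ell_1,\ell_2,\ell_3)$ and of the vector of cubic parts of $f$. Thus $\ell$ is a $3\times2$ matrix, nonzero because $\rho\ge2$, and $h$ lies in a space of dimension $12$.

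We claim that $\ell\wedge h$ is not identically zero. If $\ell$ has rank $2$, then $\ell\wedge h=0$ says that $h$ is $\ell$ times a binary quadratic form, which is $9$ conditions. The matrices $\ell$ of rank $1$ have codimension $2$, and for each of them $\ell\wedge h=0$ is $8$ conditions. Both counts exceed $\codim_LB'$, which proves the claim.

Choose a general linear form $t$, and complete $x,t$ to coordinates $x,y,t$. Give $x,y,t$ the weights $3,2,7$. Then
$$f=\mathbf a\,x^2+\mathbf b\,xy+\mathbf c\,y^3+(\text{terms of weight at least }7),\qquad\mathbf a,\mathbf b,\mathbf c\in\C^3.$$
The vectors $\mathbf a$ and $\mathbf b$ are independent, because the $\ell_i$ span a space of dimension at least $2$ and $t$ is general. The vectors $\mathbf b$ and $\mathbf c$ are the values of $\ell$ and $h$ at a general point of the plane $x=0$, so they are independent by the claim. Hence some linear functional vanishes on $\mathbf b$ but on neither $\mathbf a$ nor $\mathbf c$. After a linear change of the equations and a rescaling of $y$, we may assume that
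$$f_1=x^2+y^3+(\text{weight}>6),\qquad f_2=xy+(\text{weight}>5).$$
The germs $(\epsilon^{-6}f_1,\epsilon^{-5}f_2,f_3)(\epsilon^3x,\epsilon^2y,\epsilon^7t)$ lie in $B'$, and they tend to $g_0$ as $\epsilon\to0$.
\end{proof}

\subsection{Corank Four}

\begin{lemma}\label{curves}
If three or four linearly independent quadrics in $\PP^3$ have infinitely many common zeros, then they all contain a line, a smooth conic or a twisted cubic. For triples of quadrics these three conditions have codimension at least $5,7,9$. For quadruples they have codimension at least $8,12,16$.
\end{lemma}

\begin{proof}
If the quadrics have a common factor, then they contain a plane and hence a line. Otherwise two general combinations of them meet in a complete intersection curve of degree $4$, which lies on only two independent quadrics. So an irreducible curve in the common zero set has degree at most $3$. It is not a plane cubic, since the quadrics would then contain its plane.

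Lines, conics and twisted cubics form families of dimension $4,8,12$, and they impose $3,5,7$ conditions on a quadric. For $k$ quadrics the codimensions are therefore at least $3k-4$, $5k-8$ and $7k-12$.
\end{proof}

\begin{eg}\label{line}
The germ
$$f=(x_1x_3,\ x_2x_4,\ x_3^2+x_1x_4+x_2^3,\ x_4^2+x_2x_3+x_1^3)$$
has multiplicity $23$, and its quadratic parts vanish on the line $x_3=x_4=0$ in $\PP^3$.
\end{eg}

\begin{proof}
By additivity, $e(f)$ is the sum of the intersection multiplicities of the last two entries on four coordinate planes. On the planes $x_3=x_4=0$, $x_1=x_2=0$, $x_1=x_4=0$ and $x_2=x_3=0$, these entries become
$$(x_2^3,x_1^3),\qquad(x_3^2,x_4^2),\qquad(x_3^2+x_2^3,x_2x_3),\qquad(x_1x_4,x_4^2+x_1^3).$$
The multiplicities are $9,4,5,5$.
\end{proof}

\begin{prop}\label{four}
Assume $(*)$ with $n=4$. Then either $\rho=4$ and $c\ge m$, or $\rho=3$ and $c\ge\max(23,m-1)$.
\end{prop}

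\begin{proof}
Lemma \ref{relations} gives $\rho\ge3$.

Suppose that $\rho=3$. Then $c=23+\codim_LB'$ with $L=(\m^2)^{\oplus3}\oplus\m^3$, so $\codim_LB'\le1$. By Lemma \ref{curves}, the scheme $Z=V(q_1,q_2,q_3)$ is finite for a general member of $B'$. It has length $8$ and is independent in degree $3$, so it is $8$ conditions for the cubic $q_4$ to vanish on it. Hence the base scheme of a general member is a proper subscheme of $Z$, and is independent in degree $2$ by Theorem \ref{CB}. Proposition \ref{blowup} gives $c\ge23+(m-24)$.

Suppose that $\rho=4$, and take $L=(\m^2)^{\oplus4}$. Then $\codim_LB=c-16\le8$. If the base scheme of the general member is finite, three general combinations of the $q_i$ cut out a finite complete intersection $Z$. It lies on only three independent quadrics, so the base scheme is a proper subscheme of $Z$. Theorem \ref{CB} and Proposition \ref{blowup} give $c\ge16+(m-16)$.

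If the base scheme is infinite, Lemma \ref{curves} shows that $B$ lies in the set $\Sigma$ of germs in $L$ whose quadratic parts vanish on some line. This set is closed and irreducible, of codimension at least $8$ in $L$. Hence $B=\Sigma$ and $c=24$. Example \ref{line} belongs to $\Sigma$, so $m\le23<c$.
\end{proof}

\subsection{The Components of Small Codimension}

\begin{thm}\label{estimate}
For all $n\ge1$ and $1\le m\le26$ we have $c_n(m)=m-1$. If $m\le23$, then the Morin component is the only component of $Z_n(m)$ of codimension less than $m$.
\end{thm}

\begin{proof}
We use induction on $m$, for all $n$ at once. The case $m=1$ is trivial. The Morin component has codimension $m-1$. Let $B$ be another component, of codimension $c$. We must show that $c\ge m-1$, and that $c\ge m$ if $m\le23$.

Both statements are clear if $c\ge25$. Otherwise Lemma \ref{eliminate} lets us assume that $B\subset(\m^2)^{\oplus n}$ with $n\ge2$. Then $(*)$ holds by the induction hypothesis, and Propositions \ref{two}, \ref{three} and \ref{four} give the result.
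\end{proof}

\begin{definition}
A local $\C$-algebra of length $m$ is \textbf{alignable} if it is the special fiber of a finite flat $\C[[s]]$-algebra with generic fiber $\C((s))[x]/(x^m)$.
\end{definition}

\begin{thm}\label{alignable}
Every local complete intersection $\C$-algebra of length $m\le23$ is alignable. There is one of length $24$ that is not.
\end{thm}

\begin{proof}
Let $A=\OO_n/(f)$ have length $m\le23$. Truncating $f$ modulo $\m^\nu$ does not change the ideal, so we may assume $f\in Z_n(m)$. By Theorem \ref{estimate} and Proposition \ref{purity}, $Z_n(m)$ equals its Morin component. Choose an arc $f_s$ in $Z_n(m)$ over $\C[[s]]$, with $f_0=f$, whose generic point has corank at most one and multiplicity $m$. Both fibers of $\C[[s]][x]/((f_s)+(x)^m)$ have length $m$. So this algebra is flat, and $A$ is alignable.

For the second statement, let $\Theta\subset M_4$ be the set of germs with no linear part and with linearly dependent quadratic parts. It is irreducible of codimension $23$. Its general member has multiplicity $2\cdot2\cdot2\cdot3=24$, by \eqref{noether}. The Morin component of $Z_4(24)$ also has codimension $23$ and is different from $\Theta$. So it does not contain a general $f\in\Theta$.

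Suppose that $\OO_4/(f)$ is the special fiber of an algebra $\mathcal A$ as in the definition. The homomorphism $\mathcal A\to\C((s))$ takes values in $\C[[s]]$, since $\mathcal A$ is finite. Lift $x_1,\dots,x_4$ to its kernel. This gives a surjection $\C[[s]][[x_1,\dots,x_4]]\to\mathcal A$. By flatness, the entries of $f$ lift to generators of the kernel of this surjection, and these generators vanish at $x=0$. We obtain an arc of germs through $f$ whose generic point has corank one and multiplicity $24$. Thus $f$ lies in the Morin component, a contradiction.
\end{proof}

\section{The Threshold for Generic Maps}

\subsection{Germs of Larger Multiplicity}

\begin{eg}\label{five}
For $0\le s\le10$ we have $c_5(32+s)\le25+s$.
\end{eg}

\begin{proof}
Put $L=(\m^2)^{\oplus5}$, which has codimension $25$. Consider the pairs $(f,p)$ where $p$ is an $s$-tuple of points of $\PP^4$ imposing independent conditions on quadrics, and $f\in L$ has quadratic parts vanishing at these points. The pairs form a vector bundle over an open subset of $(\PP^4)^s$. Its total space is irreducible of dimension $\dim L+4s-5s$.

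The open subset where the base scheme of $f$ is finite is not empty. Indeed, four general quadrics meet in $16$ distinct points, which impose $11$ conditions on quadrics. We may choose the $s$ points among these and take the fifth quadric to be zero. On this open subset the projection to $L$ has finite fibers, and $e(f)\ge32+s$ by \eqref{noether}.
\end{proof}

\begin{thm}\label{threshold}
We have $\mu(a)=a+1$ for $0\le a\le24$, and $\mu(a)>a+1$ for every $a\ge25$. More precisely, if $a\ge25$, then $c_n(a+2)\le a$ for all $n\ge\lfloor\sqrt a\rfloor$.
\end{thm}

\begin{proof}
For $a\le24$, Theorem \ref{estimate} gives $c_n(a+1)=a$ and $c_n(a+2)=a+1$ for every $n$.

For $25\le a\le35$, Example \ref{five} gives $c_5(a+7)\le a$. For $a\ge36$, put $b=\lfloor\sqrt a\rfloor\ge6$. The space $(\m^2)^{\oplus b}$ has codimension $b^2\le a$, and its members have multiplicity at least $2^b>(b+1)^2\ge a+1$. Finally, $c_n(m)$ does not increase with $n$.
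\end{proof}

\subsection{Self Maps of Projective Space}
A self map of $\PP^n$ of degree $d$ is given by a tuple $F=(F_0,\dots,F_n)$ of forms of degree $d$ with no common zero.

\begin{thm}\label{selfmaps}
Let $n\ge1$ and $d\ge n+2$.
\begin{quote}
{\bf (1)} If $n\le24$, then $\max_xe_\varphi(x)=n+1$ for all $\varphi$ in a dense Zariski open subset of the space of self maps of $\PP^n$ of degree $d$.\\
{\bf (2)} If $n\ge25$, then every self map of $\PP^n$ of degree $d$ has a point of multiplicity at least $n+2$.
\end{quote}
\end{thm}

\begin{proof}
For (1), the lower bound is Theorem \ref{GLtheorem}. Fix $x\in\PP^n$, use affine coordinates centered at $x$, and consider the tuples with $F_0(x)\ne0$. The germ of $\varphi$ at $x$ has entries $F_i/F_0-F_i(x)/F_0(x)$ for $1\le i\le n$. For fixed $F_0$ this germ depends linearly on $(F_1,\dots,F_n)$. Since $d\ge n+1$, it takes every value modulo $\m^{n+2}$. The same holds with any other index in place of $0$. By Theorem \ref{estimate}, the maps with $e_\varphi(x)\ge n+2$ therefore have codimension at least $c_n(n+2)=n+1$. As $x$ varies in $\PP^n$, they sweep out a constructible set of positive codimension.

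For (2), regard $F$ as a self map of $\C^{n+1}$. It is unramified in the radial direction away from the origin, so its multiplicity at $x\ne0$ is $e_\varphi([x])$. By Theorem \ref{threshold}, $Z_{n+1}(n+2)$ has a component $B$ of codimension at most $n$. Consider the morphism
$$\phi:\C^{n+1}\to M_{n+1},\qquad x\mapsto F(x+\cdot)-F(x)\pmod{\m^\nu}.$$
The entries of $\phi(0)$ lie in $\m^{n+2}$, so $\phi(0)\in B$. By Lemma \ref{pullback}, $\phi^{-1}(B)$ has positive dimension. It therefore contains a point $x\ne0$, and $e_\varphi([x])\ge n+2$.
\end{proof}

\subsection{Smooth Maps}
The multiplicity of a $C^\infty$ map between manifolds of the same dimension is defined at each point by its Taylor series.

\begin{cor}\label{smooth}
If $n\le24$, then a generic $C^\infty$ map between $n$-manifolds has multiplicity at most $n+1$ at every point. There is a nonempty open set of maps $\mathbb R^{25}\to\mathbb R^{25}$, each of which has a point of multiplicity at least $32$.
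\end{cor}

\begin{proof}
For $n\le24$ the real points of $Z_n(n+2)$ form a real algebraic set of codimension at least $n+1$, invariant under changes of coordinates. By Thom's transversality theorem, the jets of a generic map avoid it.For $n=25$, let $x\in\mathbb R^5$ and let $u$ run over the real $5\times5$ matrices with zero diagonal. Consider the map
$$(x,u)\mapsto\big((x_1^2,\dots,x_5^2)+ux,\ u\big).$$
The Jacobian matrix of its first five entries with respect to $x$ is $2\,\mathrm{diag}(x)+u$. This is a linear isomorphism from $\mathbb R^{25}$ onto the space of $5\times5$ matrices. So the $1$-jet of the map meets the locus of corank $5$ transversally at the origin. Every nearby map then has a point of corank $5$, and the multiplicity there is at least $2^5$.
\end{proof}

\section{Conjectures}
We end with two statements that we have not proved. The first says that Example \ref{five} is optimal until corank six becomes available.

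\begin{conj}
For $25\le a\le35$ we have $\mu(a)=a+7$.
\end{conj}

In Theorem \ref{selfmaps} (1), the hypothesis on $d$ is needed only to realize all jets of order $n+1$. We expect that it can be removed.

\begin{conj}
For $n\le24$ and every $d\ge2$, a general self map of $\PP^n$ of degree $d$ has maximal local multiplicity $n+1$.
\end{conj}

\end{document}
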